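\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[Hadamard matrices of order six and their $-1$ entries]{A classification of complex Hadamard matrices of order six by their $-1$ entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that two entries equal to $-1$ already force a normalized complex Hadamard matrix of order $6$ into one of four two-parameter families: the Fourier family, its transpose, the $2$-circulant family, or Karlsson's family $K_6^{(2)}$. With three such entries, in any positions, the last family can be omitted. More generally, the number of $2\times2$ Hadamard submatrices of a complex Hadamard matrix of order $6$ is $0$, $9$, $17$, $27$, $33$, $45$, $51$ or $75$, and we determine the matrices attaining each value. The proofs attach an antiunitary symmetry to every $-1$ entry, and need no computer.
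\end{abstract}
\maketitle

\section{Introduction and main results}
We equip $\mathbb{C}^n$ with the standard inner product, linear in the first argument, and put $\omega=e^{2\pi\ii/3}$. A square matrix is (complex) Hadamard if its entries are unimodular and its rows are orthogonal. Equivalence is generated by permuting rows or columns and rescaling them by unimodular numbers. A matrix is normalized if its first row and column consist of ones. In a normalized matrix, an entry $-1$ in position $(i,j)$ is the same thing as a $2\times2$ Hadamard submatrix in rows $1,i$ and columns $1,j$. We write $N(H)$ for the number of $2\times2$ Hadamard submatrices of $H$. It is invariant under equivalence and transposition.

Hadamard matrices of order $6$ are the transition matrices between mutually unbiased bases of $\mathbb{C}^6$. C\'ardenes Wuttig and Tindall have recently described how to reconstruct all of them algebraically \cite{CT1}, and have given a computer-assisted classification of the triplets of such bases \cite{CT2}. This paper concerns a different question: what do the $-1$ entries reveal about the matrix?

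The answer involves the families below. All parameters are unimodular, and each family is understood to be closed under equivalence. The transposed Fourier family $\cF^T$ (see \cite{TZ}) is given by
\begin{equation}\label{FT}
F^T(a,b)=\left[\begin{array}{ccc|rrr}
1&1&1&1&1&1\\
1&1&1&-1&-1&-1\\
1&\omega&\omega^2&a&a\omega&a\omega^2\\
1&\omega&\omega^2&-a&-a\omega&-a\omega^2\\
1&\omega^2&\omega&b&b\omega^2&b\omega\\
1&\omega^2&\omega&-b&-b\omega^2&-b\omega
\end{array}\right],
\end{equation}
and the Fourier family $\cF$ by the transposes $F(a,b)$. Sz\"oll\H{o}si's $2$-circulant family $\cX$ \cite{SZ} is given by the Hadamard matrices of the form
\begin{equation}\label{X}
\begin{bmatrix}A&B\\B^\ast&-A^\ast\end{bmatrix},\qquad A,B\text{ circulant of order }3.
\end{equation}
Karlsson's two-parameter family $\cK=K_6^{(2)}$ \cite{K0} is given by the Hadamard matrices of the form
\begin{equation}\label{K}
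\begin{bmatrix}F_2&Z(x)&Z(x)\\Z(y)^T&A&B\\Z(y)^T&B&A\end{bmatrix},\qquad Z(x):=\begin{bmatrix}1&1\\x&-x\end{bmatrix},\quad F_2:=Z(1).
\end{equation}
The $2\times2$ blocks $A$ and $B$ are made explicit in Lemma~\ref{LK}. We also need two curves: the Di\c{t}\u{a} family $\cD$ \cite{D}, given by
\begin{equation}\label{D}
D(t)=\left[\begin{array}{rr|rr|rr}
1&1&1&1&1&1\\
1&-1&\ii&-\ii&\ii&-\ii\\ \hline
1&\ii&-1&t&-\ii&-t\\
1&-\ii&-\bar t&-1&\bar t&\ii\\ \hline
1&\ii&-\ii&-t&-1&t\\
1&-\ii&\bar t&\ii&-\bar t&-1
\end{array}\right],
\end{equation}
and the family $\cC$, given by
\begin{equation}\label{C}
C(a,c)=\begin{bmatrix}A&F_2&F_2\\F_2&A&F_2\\F_2&F_2&A\end{bmatrix},\qquad A=\begin{bmatrix}a&c\\\bar c&-\bar a\end{bmatrix},\quad\Re(a+c)=-1.
\end{equation}
In other coordinates, $\cC$ appears in \cite[Proposition~5.3]{MS} and is studied in \cite{R}.

Karlsson \cite{K1}, \cite{K2} proved that the normalized Hadamard matrices of order $6$ with a $-1$ entry make up a three-parameter family, the $H_2$-reducible matrices. Matszangosz and Sz\"oll\H{o}si \cite[Theorem~1.1]{MS} proved that if \emph{three distinct columns} contain a $-1$, then the matrix lies in $\cF^T\cup\cX$. Their proof depends on several Gr\"obner basis computations, one of them taking $9.5$ hours. Ranchin \cite{R} has since shown that $\cK\cap\cX=\cD\cup\cC$, by examining the $225$ block partitions of a matrix in $\cX$. The number $N(H)$ was considered in \cite{CLHC} in connection with unbiased bases.

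Our first result settles the case of two entries, and removes the condition on the positions from the case of three.

\begin{theorem}\label{T1}
Let $H$ be a normalized complex Hadamard matrix of order $6$.
\begin{enumerate}
\item[($a$)] If two entries of $H$ are $-1$, then $H\in\cF^T\cup\cF\cup\cX\cup\cK$. More precisely, $H\in\cF^T\cup\cK$ if they share a row, $H\in\cF\cup\cK$ if they share a column, and $H\in\cX\cup\cK$ otherwise.
\item[($b$)] If three entries of $H$ are $-1$, then $H\in\cF^T\cup\cF\cup\cX$. If they lie in distinct columns, then $H\in\cF^T\cup\cX$.
\end{enumerate}
Conversely, every member of $\cK$ has a normalized form with at least two $-1$ entries, and every normalized member of $\cF^T\cup\cF\cup\cX$ has at least three.
\end{theorem}

The last assertion of ($b$) is the theorem of \cite{MS}. Our second result covers every possible number of $-1$ entries.

\begin{theorem}\label{T2}
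Let $H$ be a complex Hadamard matrix of order $6$. Then $N(H)$ is one of the eight numbers in the table, and each of them occurs. The middle column lists, up to equivalence, exactly the matrices with the given value. The last column gives the number of $-1$ entries in their normalized forms.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|c}
$N(H)$&matrices&$-1$ entries\\ \hline
$75$&$D(1)$&$5$ or $9$\\
$51$&$D(t)$ with $t^4\neq1$&$5$ or $6$\\
$45$&$F^T(1,1)$, $F^T(1,\omega)$, $F(1,\omega)$&$5$\\
$33$&$F^T(1,b)$, $F(1,b)$ with $b^6\ne1$; $C(a,c)$ with $a^3\ne1$, $a^4\neq1$&$3$ or $4$\\
$27$&all other members of $\cF^T\cup\cF\cup\cX$&$3$\\
$17$&all other members of $\cK$&$1$ or $2$\\
$9$&all other $H_2$-reducible matrices&$1$\\
$0$&all other matrices&$0$
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
Since the values $9$ and $17$ occur, neither the number two nor the number three in Theorem~\ref{T1} can be lowered. The table also shows that four $-1$ entries confine a normalized matrix to one of four curves, six confine it to $\cD$, and seven force it to be equivalent to $D(1)$.
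\end{remark}

In Section~\ref{SSYM} we show that every $2\times2$ Hadamard submatrix comes from an antiunitary symmetry with square $-I$. This builds on Karlsson's work, and his Theorem~\ref{KARLSSON} is the only structural result that we quote without proof. Section~\ref{SFAM} contains direct counts in the families above. In Section~\ref{STWO} we multiply two symmetries and find four possible cycle types, one for each two-parameter family. This gives Theorem~\ref{T1}. In Section~\ref{SALL} we treat all the symmetries at once, using the outer automorphism of $S_6$, and prove Theorem~\ref{T2}.

\section{Quaternionic symmetries}\label{SSYM}
From now on $H=[h_{ij}]$ is a Hadamard matrix of order $6$. Let $f_1,\dots,f_6$ be its columns and $e_1,\dots,e_6$ the standard basis, so that $h_{ij}=\ip{f_j}{e_i}$. Passing to an equivalent matrix amounts to relabelling and rescaling the vectors $e_i$ and $f_j$.

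\begin{defi}
A \emph{symmetry} of $H$ is a unitary or antiunitary operator $T$ on $\mathbb{C}^6$ which permutes the lines $\mathbb{C}e_i$ and also the lines $\mathbb{C}f_j$. We call the induced permutations $\rho_T,\gamma_T\in S_6$ its action on the rows and on the columns. A symmetry $J$ is \emph{quaternionic} if it is antiunitary and $J^2=-I$. The set of quaternionic symmetries, taken up to unimodular factors, is denoted by $\cJ(H)$.
\end{defi}

\begin{lemma}\label{LFIX}
Let $U$ be a unitary symmetry fixing at least one row and at least one column. Then the vectors $e_i$ and $f_j$ of the fixed rows and columns all have the same eigenvalue. In particular, if $U$ fixes all rows or all columns, then it is scalar.
\end{lemma}
\begin{proof}
Eigenvectors of $U$ with different eigenvalues are orthogonal, whereas $\ip{f_j}{e_i}\ne0$.
\end{proof}

By a \emph{matching} we mean a fixed-point-free involution in $S_6$, or equivalently a partition of six indices into three pairs.

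\begin{lemma}\label{LQ}
If $J\in\cJ(H)$, then $\rho_J$ and $\gamma_J$ are matchings, and the nine $2\times2$ submatrices they determine are Hadamard. We call these the \emph{blocks of $J$}.

Conversely, suppose that $H$ is partitioned into nine $2\times2$ Hadamard blocks $H_{kl}$, and that the $3\times3$ matrix $[\det H_{kl}]$ has rank one. Then these are the blocks of some $J\in\cJ(H)$.
\end{lemma}
\begin{proof}
We have $\ip{Ju}{Jv}=\ip{v}{u}$. Hence $\ip{Ju}{u}=\ip{Ju}{J^2u}=-\ip{Ju}{u}$, so $Ju\perp u$ and $J$ fixes no line. The block belonging to the vectors $e,Je$ and $f,Jf$ is
\begin{equation}\label{quat}
\begin{bmatrix}a&-\bar b\\b&\bar a\end{bmatrix},\qquad a=\ip{f}{e},\quad b=\ip{f}{Je},
\end{equation}
which is Hadamard.

For the converse, rescale one row in each row pair and one column in each column pair so that all nine determinants become $2$. Every block then lies in $\sqrt2\,SU(2)$, so it has the shape \eqref{quat}. The map
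\[J(u_1,\dots,u_6)=(-\bar u_2,\bar u_1,-\bar u_4,\bar u_3,-\bar u_6,\bar u_5)\]
satisfies $Je_{2k-1}=e_{2k}$ and $Jf_{2k-1}=f_{2k}$, as required.
\end{proof}

We use Karlsson's theorem in the following form, which is what his proof gives.

\begin{theorem}[See \cite{K1} and {\cite[Theorem~6.1]{MS}}]\label{KARLSSON}
Every $2\times2$ Hadamard submatrix of a Hadamard matrix $H$ of order $6$ is one of the blocks in some partition of $H$ into nine $2\times2$ Hadamard blocks.
\end{theorem}

Put $s(x,y):=(1+x+y-xy)/2$. For unimodular $x$ and $y$, direct multiplication gives
\begin{equation}\label{S}
\tfrac12Z(y)^TF_2Z(x)=\begin{bmatrix}s(x,y)&s(-x,y)\\s(x,-y)&s(-x,-y)\end{bmatrix},\qquad|s(x,y)|^2=1+\Im x\,\Im y.
\end{equation}
The next proposition is the basis of the paper. The block computation in its proof, and the two cases it leads to, are adapted from \cite[Sections~3--4]{K2}.

\begin{proposition}\label{PKEY}
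Every $2\times2$ Hadamard submatrix of $H$ is a block of some $J\in\cJ(H)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{KARLSSON} we may assume that $H=[H_{kl}]_{k,l=0}^2$ is normalized, that all its blocks are Hadamard, and that the given submatrix is $H_{00}=F_2$. The matrices
\[M_{kl}:=\tfrac14H_{00}H_{k0}^\ast H_{kl}H_{0l}^\ast\]
are unitary, and $M_{0l}=M_{k0}=I$. The matrix $[M_{kl}]$ arises from $H/\sqrt2$ by multiplication with block diagonal unitaries, so its block rows are orthogonal, as are its block columns. Therefore $I+M_{k1}+M_{k2}=I+M_{1l}+M_{2l}=0$ for $k,l\in\{1,2\}$. With $\Omega:=M_{11}$ this says that $M_{22}=\Omega$ and $M_{12}=M_{21}=-I-\Omega$. Since $\Omega$ and $I+\Omega$ are both unitary, the eigenvalues of $\Omega$ lie in $\{\omega,\omega^2\}$. Thus $M_{kl}=\Omega^{kl}$ for all $k,l$.

{\bfseries Case 1}: The two eigenvalues are distinct. Then $\det M_{kl}=1$, which means $\det H_{kl}=\det H_{k0}\det H_{0l}/\det H_{00}$. Lemma~\ref{LQ} applies.

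{\bfseries Case 2}: $\Omega=\zeta I$ with $\zeta\in\{\omega,\omega^2\}$. Write $H_{0l}=Z(x_l)$ and $H_{k0}=Z(y_k)^T$, where $x_0=y_0=1$. Then $H_{kl}=\zeta^{kl}Z(y_k)^TF_2Z(x_l)/2$. Its entries are unimodular, so \eqref{S} gives $\Im x_l\,\Im y_k=0$ for all $k,l$. Hence all $x_l$ are real, or all $y_k$ are. The criterion in Lemma~\ref{LQ} is invariant under transposition, so we may assume the former. After swapping columns within their pairs we have $x_l=1$ and $H_{kl}=\zeta^{kl}Z(y_k)^T$. Now interchange columns $4$ and $6$. This leaves $H_{00}$ in place, and the new blocks are
\[\begin{bmatrix}\zeta^{kl}&y_k\zeta^{-kl}\\\zeta^{kl}&-y_k\zeta^{-kl}\end{bmatrix}.\]
They are Hadamard with determinant $-2y_k$, so Lemma~\ref{LQ} applies again.
\end{proof}

\begin{remark}
The remark after \cite[Lemma~6.2]{MS} asks for an explanation of the identity
\[(1+a)(ab-qw)(1+w+w^2)(a^2+aw+w^2)=0,\]
which holds when $H_{00}=F_2$, $H_{01}=Z(a)$, $H_{10}=Z(b)^T$ and $H_{11}=\left[\begin{smallmatrix}p&q\\w&-qw/p\end{smallmatrix}\right]$. The proof above supplies one. By orthogonality the other five blocks are Hadamard too, and $\det\Omega=qw/(ab)$. Case~1 is therefore the equation $ab=qw$. In Case~2 we have $w=\zeta s(a,-b)$ with $a$ or $b$ real, so $a=-1$, $w=\zeta$ or $w=\zeta a$.
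\end{remark}

\section{Hadamard submatrices in the known families}\label{SFAM}
The \emph{quotient} of two rows is the vector of their entrywise ratios. The $2\times2$ Hadamard submatrices in these rows correspond to the pairs of opposite entries of the quotient. The number of $-1$ entries in a normalized form is the number of $2\times2$ Hadamard submatrices through the entry that is moved to the corner.

\begin{lemma}\label{LF}
In a member of $\cF^T$, any two rows contain $0$, $3$ or $9$ Hadamard submatrices of order $2$. Members of $\cF^T\cup\cF$ have $N\in\{27,33,45\}$, and for them the table in Theorem~\ref{T2} is correct.
\end{lemma}
\begin{proof}
It suffices to treat \eqref{FT}. Put $(a_0,a_1,a_2)=(1,a,b)$ and index the rows by $(k,\varepsilon)\in\mathbb{Z}_3\times\{\pm1\}$, so that the fourth entry of row $(k,\varepsilon)$ is $\varepsilon a_k$. Two rows with the same $k$ have quotient $(1,1,1,-1,-1,-1)$ and contribute $9$. For $k\neq k'$ the quotient is a permutation of $(1,\omega,\omega^2,r,r\omega,r\omega^2)$, where $r=\varepsilon a_k/(\varepsilon'a_{k'})$. It has three disjoint opposite pairs if $r^3=-1$, and none otherwise. Hence $N=27+6p$, where $p\in\{0,1,3\}$ counts the pairs $\{k,k'\}$ with $a_k^6=a_{k'}^6$. Each entry of row $(k,\varepsilon)$ lies in $3+\#\{k'\ne k\colon a_{k'}^6=a_k^6\}$ Hadamard submatrices.

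The equivalence class does not change if we multiply all $a_k$ by a common factor, permute them cyclically, negate one of them, replace each $a_k$ by $\omega^ka_k$, or replace each by $\bar a_k$. These operations reduce the triple to $(1,1,b)$ with $b^6\ne1$ if $p=1$, and to $(1,1,1)$ or $(1,1,\omega)$ if $p=3$. Finally, $F^T(1,1)$ is equivalent to the symmetric matrix $F_2\otimes[\omega^{kl}]$, hence to its own transpose.
\end{proof}

\begin{lemma}\label{LX}
Every entry of a member of $\cX$ lies in at least three $2\times2$ Hadamard submatrices.
\end{lemma}
\begin{proof}
In \eqref{X}, index each half of the rows and of the columns by $\mathbb{Z}_3$. Take row $k$ and column $l$ from the first halves, and row $k'$ and column $l'$ from the second halves, with $k+k'=l+l'$. They span a submatrix of the shape $\left[\begin{smallmatrix}\alpha&\beta\\\bar\beta&-\bar\alpha\end{smallmatrix}\right]$. Each entry lies in three of these.
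\end{proof}

The nondegenerate part of the next lemma is due to Karlsson \cite{K0}, \cite{K1}.

\begin{lemma}\label{LK}
Let $S$ be the matrix in \eqref{S}. If \eqref{K} is Hadamard, then $A+B=-S$. If $|\Im x\,\Im y|<1$, then there is exactly one Hadamard matrix $K(x,y)$ of the form \eqref{K}, up to equivalence. If $|\Im x\,\Im y|=1$, then every Hadamard matrix of this form belongs to $\cD$.
\end{lemma}
\begin{proof}
Since $SS^\ast=2I$, the rows of \eqref{K} are orthogonal if and only if $A+B=-S$ and $(A-B)(A-B)^\ast=6I$.

If $|\Im x\,\Im y|<1$, then $S$ has no zero entry, and the unimodular solutions of the first equation are
\[A_{pq}=-S_{pq}\left(\tfrac12+\ii\sigma_{pq}\tau_{pq}\right),\quad B_{pq}=-S_{pq}\left(\tfrac12-\ii\sigma_{pq}\tau_{pq}\right),\quad\tau_{pq}=\sqrt{|S_{pq}|^{-2}-\tfrac14},\]
with signs $\sigma_{pq}=\pm1$. As $\tau_{11}=\tau_{22}$ and $\tau_{12}=\tau_{21}$ are positive, the second equation reduces to $\sigma_{11}\sigma_{12}\sigma_{21}\sigma_{22}=1$. Swapping rows $3,5$, or rows $4,6$, negates a row of $[\sigma_{pq}]$, and likewise for columns. So all eight solutions are equivalent.

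Otherwise we may permute rows and columns to get $x=y=\ii$, and $S=\operatorname{diag}(1+\ii,1-\ii)$. After the swaps just mentioned we have $A_{11}=A_{22}=-1$, $B_{11}=-\ii$ and $B_{22}=\ii$. Also $B_{12}=-A_{12}$ and $B_{21}=-A_{21}$. With $t:=A_{12}$, the second equation says $A_{21}=-\bar t$, and we have arrived at \eqref{D}.
\end{proof}

\begin{lemma}\label{LD}
If $t^4\ne1$, then $N(D(t))=51$, and the normalized forms of $D(t)$ have $5$ or $6$ entries $-1$. If $t^4=1$, then $D(t)$ is equivalent to $D(1)$, we have $N(D(t))=75$, and the normalized forms have $5$ or $9$ entries $-1$.
\end{lemma}
\begin{proof}
Up to order, inversion and a scalar factor, the quotient of two rows is $(1,-1,\ii,-\ii,\ii,-\ii)$ for the pairs $\{1,2\}$, $\{3,5\}$, $\{4,6\}$, and $(1,-1,\ii,-\ii,t,-t)$ for the other twelve pairs. This gives both values of $N$, and the number of $-1$ entries when $t^4\ne1$.

Swapping rows $4,6$ and columns $4,6$ turns $D(t)$ into $D(-t)$. Ordering the rows as $2,1,4,3,6,5$ and the columns as $1,2,6,5,4,3$, and then normalizing, turns it into $D(-\ii\bar t)$. So the four matrices with $t^4=1$ are equivalent. By Proposition~\ref{PKEY} the symmetries of $D(1)$ are transitive on its rows, and it is enough to inspect the first row. There the second entry lies in five Hadamard submatrices and every other entry in nine.
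\end{proof}

\begin{lemma}\label{LC}
The matrix $C(a,c)$ is Hadamard. If $a^3\neq1$ and $a^4\ne1$, then $N(C(a,c))=33$. Otherwise $N(C(a,c))>33$.
\end{lemma}
\begin{proof}
Up to order and inversion, the quotients of the rows are
\[(ac,-ac,1,-1,1,-1),\qquad(a,-a,c,-c,1,-1),\qquad(a,\bar a,c,\bar c,1,1),\]
for three, six and six pairs of rows, respectively. Each has sum zero. The first contributes $5$, or more if $a^2c^2=1$. The second contributes $3$, or more if two of $a^2,c^2,1$ coincide. Four unimodular numbers with sum zero form two opposite pairs, so the third contributes only if $-1\in\{a,c\}$. Since $\Re a+\Re c=-1$, one of these coincidences occurs exactly when $\Re a\in\{0,-\frac12,-1\}$, that is, when $a^3=1$ or $a^4=1$.
\end{proof}

\section{The case of two symmetries: the two-parameter families}\label{STWO}
Two distinct matchings can be related in two ways. They are \emph{adjacent} if they have exactly one pair in common. Then they commute, and their product is a double transposition fixing the two points of that pair. Otherwise they are \emph{disjoint} and form a hexagon. Then they do not commute, and their product consists of two $3$-cycles, whose supports are interchanged by either matching.

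\begin{proposition}\label{PTWO}
Let $J,J'\in\cJ(H)$ be distinct, and let $U=JJ'$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\rho_J=\rho_{J'}$, the column matchings are disjoint, and $H\in\cF^T$.
\item[(ii)] $\gamma_J=\gamma_{J'}$, the row matchings are disjoint, and $H\in\cF$.
\item[(iii)] The row matchings are disjoint, so are the column matchings, and $H\in\cX$.
\item[(iv)] The row matchings are adjacent, so are the column matchings, and $H\in\cK$.
\end{enumerate}
In case {\upshape(iv)}, we can rescale $J'$ so that $U^2=I$, $UJ=JU$, and $U$ fixes the four vectors $e_i$, $f_j$ of the common block of $J$ and $J'$. Moreover, $H$ can be brought to the form \eqref{K} with $\rho_U=\gamma_U=(3\,5)(4\,6)$.
\end{proposition}
\begin{proof}
The operator $U$ is a nonscalar unitary symmetry. From $J^2=J'^2=-I$ we get
\begin{equation}\label{dih}
JUJ^{-1}=J'J=U^{-1}.
\end{equation}
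By rescaling $J'$ we may multiply $U$ by any unimodular number.

Each of $\rho_U$ and $\gamma_U$ has order $1$, $2$ or $3$. They are not both trivial, by Lemma~\ref{LFIX}. Suppose that exactly one of them has order $2$, say $\gamma_U$. Then $U^3$ fixes all rows and exactly two columns, contradicting the same lemma. This leaves the four configurations in the statement. In the first three $U^3$ is scalar, and we arrange that $U^3=I$.

{\bfseries Case (i)}: Here $U$ is diagonal. Its trace is zero because it fixes no column, so each of $1,\omega,\omega^2$ occurs twice on the diagonal. After rescaling, the columns are $f,Uf,U^2f,g,Ug,U^2g$, where $f$ is the all-ones vector. A row $i$ with eigenvalue $\omega^k$ reads $(1,\omega^k,\omega^{2k},g_i,g_i\omega^k,g_i\omega^{2k})$. Two rows with the same $k$ are orthogonal, so their values $g_i$ are opposite. Rescaling $g$ gives \eqref{FT}.

{\bfseries Case (ii)}: Interchanging the roles of the two bases, we get $H^\ast\in\cF^T$. Since $\cF^T$ is closed under complex conjugation, $H\in\cF$.

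{\bfseries Case (iii)}: Put $e=e_1$ and $f=f_1$. We may index the rows by the vectors $U^ke$, $U^kJe$ and the columns by $U^lf$, $U^lJf$, where $k,l\in\mathbb{Z}_3$. The matrices $A_{kl}=\ip{U^lf}{U^ke}$ and $B_{kl}=\ip{U^lJf}{U^ke}$ are circulant. By \eqref{dih},
\begin{align*}
\ip{U^lJf}{U^kJe}&=\overline{\ip{U^{-l}f}{U^{-k}e}}=\overline{A_{lk}},\\
\ip{U^lf}{U^kJe}&=-\overline{\ip{U^{-l}Jf}{U^{-k}e}}=-\overline{B_{lk}}.
\end{align*}
Negating the last three rows gives \eqref{X}.

{\bfseries Case (iv)}: Let the common block lie in rows $1,2$ and columns $1,2$. By Lemma~\ref{LFIX} we can rescale $U$ so that it fixes $e_1,e_2,f_1,f_2$. The operator $U^2$ is scalar, so $U^2=I$, and \eqref{dih} gives $UJ=JU$. Label and scale the other vectors so that $e_4=Je_3$, $e_5=Ue_3$ and $e_6=Ue_4$, and similarly for the $f_j$. Invariance under $U$ yields
\[H=\begin{bmatrix}R&P&P\\Q&A&B\\Q&B&A\end{bmatrix}.\]
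The blocks are those of $J$, so they are Hadamard. Normalizing $H$ preserves this pattern and produces \eqref{K}.
\end{proof}

\begin{lemma}\label{LTHREE}
No three elements of $\cJ(H)$ are pairwise in case {\upshape(iv)}.
\end{lemma}
\begin{proof}
Three pairwise adjacent matchings have a pair in common. Indeed, if two of them are $12|34|56$ and $12|35|46$, a third one avoiding $12$ would contain one of $34,56$ and one of $35,46$, and these pairs overlap. So we may assume that the three row matchings and the three column matchings all contain $\{1,2\}$. Then every pair of columns from $\{3,4,5,6\}$ occurs in one of the column matchings. The last four entries of the quotient of rows $1$ and $2$ are therefore pairwise opposite, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{PKEY}, an entry $h_{ij}=-1$ gives some $J\in\cJ(H)$ with $\rho_J(1)=i$ and $\gamma_J(1)=j$. Distinct entries thus give distinct elements of $\cJ(H)$. Apply Proposition~\ref{PTWO} to two of them. The two entries share a row in case (i), a column in case (ii), and neither in case (iii). This proves ($a$). Given three entries, some pair of them is not in case (iv), by Lemma~\ref{LTHREE}. If their columns are distinct, that pair is not in case (ii) either. This proves ($b$).

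For the converse, normalizing \eqref{K} at the entry $(1,3)$ produces two $-1$ entries in the second row. The other families are covered by Lemmas~\ref{LF} and \ref{LX}.
\end{proof}

\section{The general case: counting the symmetries}\label{SALL}
Lemma~\ref{LF} has dealt with the two Fourier families, so in the next three propositions we assume that
\[H\notin\cF^T\cup\cF.\]
Then only cases (iii) and (iv) of Proposition~\ref{PTWO} occur. In particular, $J\in\cJ(H)$ is determined by $\rho_J$, and also by $\gamma_J$. Two distinct elements have exactly one block in common if their row matchings commute, and none otherwise. Their row matchings commute if and only if their column matchings do.

Fix an outer automorphism $\phi$ of $S_6$. It interchanges matchings with transpositions, and $3$-cycles with products of two disjoint $3$-cycles. Let $\Gamma$ be the graph on six vertices whose edges are the transpositions $\phi(\rho_J)$, $J\in\cJ(H)$. Disjoint edges correspond to case (iv). Below $K_n$ is the complete graph, $+$ denotes disjoint union, and isolated vertices are ignored.

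\begin{proposition}\label{PGRAPH}
The graph $\Gamma$ and the number $N(H)$ are given by one of the columns of the following table.
\[\begin{array}{c|ccccccc}
\Gamma&\varnothing&K_2&K_2+K_2&K_3&K_2+K_3&K_4&K_5\\ \hline
N(H)&0&9&17&27&33&51&75
\end{array}\]
\end{proposition}
\begin{proof}
If $J,J'\in\cJ(H)$, then $JJ'J^{-1}\in\cJ(H)$. So if $uv$ and $vw$ are distinct edges of $\Gamma$, then $uw$ is an edge, and every component of $\Gamma$ is complete. By Lemma~\ref{LTHREE} there are no three pairwise disjoint edges. This leaves the listed graphs and $K_3+K_3$.

Suppose that $\Gamma=K_3+K_3$. Take distinct $J_1,J_2$ from one triangle and distinct $J_3,J_4$ from the other, and put $U=J_1J_2J_3J_4$. Then $\phi(\rho_U)$ is a product of two disjoint $3$-cycles, so $\rho_U$ is a $3$-cycle. The column matchings are distinct and have the same commuting pairs, so $\gamma_U$ is a $3$-cycle too. By Lemma~\ref{LFIX}, $U$ has a single eigenvalue $\lambda$ on the vectors $e_i$ of the three fixed rows, and $\ip{Uf_j}{e_i}=\lambda\ip{f_j}{e_i}$ for these $i$. The three fixed rows and the three moved columns therefore span a submatrix of rank one. Its operator norm is $3$, which exceeds $\|H\|=\sqrt6$, a contradiction.

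By Proposition~\ref{PKEY} and Lemma~\ref{LTHREE}, every $2\times2$ Hadamard submatrix is a block of one or two elements of $\cJ(H)$. Hence $N(H)=9m-d$, where $m$ is the number of edges of $\Gamma$ and $d$ is the number of pairs of disjoint edges. For the listed graphs $(m,d)$ is $(0,0)$, $(1,0)$, $(2,1)$, $(3,0)$, $(4,3)$, $(6,3)$ and $(10,15)$.
\end{proof}

\begin{proposition}\label{PC}
If $\Gamma=K_2+K_3$, then $H\in\cC$.
\end{proposition}
\begin{proof}
Let $J_0$ correspond to the single edge, and $J_1,J_2$ to two edges of the triangle. For $k=1,2$, scale $U_k=J_0J_k$ as in case (iv) of Proposition~\ref{PTWO}. Then $U_k$ is an involution commuting with $J_0$. It fixes the vectors of one row pair and one column pair of $J_0$, and interchanges the other two row pairs and the other two column pairs. In particular, its fixed space has dimension $4$.

The pairs fixed by $U_1$ and $U_2$ are different, since $J_1,J_2$ are in case (iii). So $T=U_1U_2$ permutes the row pairs of $J_0$ cyclically, and likewise the column pairs. As $T$ is a multiple of $J_1J_2$, its cube is scalar. The fixed spaces of $U_1$ and $U_2$ intersect nontrivially, so $T^3=I$. Also $U_1TU_1=T^{-1}$.

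Take vectors $e=e_i$ and $f=f_j$ from the common block of $J_0$ and $J_1$. Index the rows by the pairs $(T^ke,T^kJ_0e)$ and the columns by the pairs $(T^lf,T^lJ_0f)$, where $k,l\in\mathbb{Z}_3$. Every block $H_{kl}$ has the shape \eqref{quat}. Applying $T$ shows that it depends only on $l-k$, and applying $U_1$ shows that $H_{kl}=H_{-k,-l}$. So the three diagonal blocks are equal, and the other six are all equal to one matrix $B$.

Replacing $e,f$ by $\lambda e,\mu f$ multiplies the two entries in the first column of $B$ by $\bar\lambda\mu$ and $\lambda\mu$. We can thus make both of them $1$. After negating the even columns of $H$, we have $B=F_2$, and the diagonal blocks have the shape of $A$ in \eqref{C}. Orthogonality of rows $1$ and $3$ gives $\Re(a+c)=-1$.
\end{proof}

\begin{proposition}\label{PD}
If $\Gamma$ contains $K_4$, then $H\in\cD$.
\end{proposition}
\begin{proof}
Let $J_1,J_2,J_3,J_4$ correspond to the edges $12$, $34$, $13$, $24$. Put $U=J_1J_2$, and bring $H$ to the form \eqref{K} with $\rho_U=\gamma_U=(3\,5)(4\,6)$. Conjugation by $(1\,2)(3\,4)$ interchanges $(1\,3)$ and $(2\,4)$, so conjugation by $U$ interchanges $J_3$ and $J_4$. Hence $U$ preserves the row pair and the column pair of the common block of $J_3$ and $J_4$. Each of these pairs is therefore $\{1,2\}$, $\{3,5\}$ or $\{4,6\}$. The pair $\{1,2\}$ is excluded, since it belongs to the matchings of $J_1$, and $J_1,J_3$ are in case (iii).

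So for some $p,q$ the matrix $\left[\begin{smallmatrix}A_{pq}&B_{pq}\\B_{pq}&A_{pq}\end{smallmatrix}\right]$ is Hadamard. This means $B_{pq}=\pm\ii A_{pq}$, whence $|S_{pq}|^2=|A_{pq}+B_{pq}|^2=2$. By \eqref{S} we get $|\Im x\,\Im y|=1$, and Lemma~\ref{LK} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The list of values follows from Lemma~\ref{LF} and Proposition~\ref{PGRAPH}. The matrices in the first four lines have the stated values by Lemmas~\ref{LF}, \ref{LD} and \ref{LC}. Together with Propositions~\ref{PGRAPH}--\ref{PD}, the same lemmas show that no other matrix has $N(H)>27$.

On average, an entry of $H$ lies in $N(H)/9$ Hadamard submatrices of order $2$. By Theorem~\ref{T1}, therefore, $N(H)\ge27$ if and only if $H\in\cF^T\cup\cF\cup\cX$. Similarly, $N(H)>9$ implies that $H$ is in one of the four two-parameter families. Conversely, $H\in\cK$ implies $|\cJ(H)|\ge2$, and so $N(H)\ge17$. Finally, $N(H)>0$ is equivalent to $H_2$-reducibility by Theorem~\ref{KARLSSON}. This establishes the middle column.

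For $\cF^T\cup\cF\cup\cD$ the last column is contained in Lemmas~\ref{LF} and \ref{LD}. For the other matrices, the number of Hadamard submatrices through an entry is $|\cJ(H)|$ minus the number of common blocks containing that entry. There is no common block if $\Gamma$ is $\varnothing$, $K_2$ or $K_3$. There is one if $\Gamma=K_2+K_2$, and there are three, in disjoint pairs of rows, if $\Gamma=K_2+K_3$. This gives the stated numbers.

It remains to show that $0$, $9$ and $17$ occur. Tao's matrix (see \cite{TZ}) consists of cube roots of unity, so it has $N=0$. The normalized $H_2$-reducible matrices form a three-dimensional set \cite{K2}. Each equivalence class has finitely many normalized members, so those in the four two-parameter families form a semialgebraic set of dimension two. Hence $9$ occurs.

Finally, let $H=K(z,z)$ with $z^4\ne1$. Its first two rows have quotient $(1,-1,z,-z,z,-z)$ and contain exactly five Hadamard submatrices, and the same is true of its first two columns. So $H\notin\cF^T\cup\cF$ by Lemma~\ref{LF}, and the quotients in the proof of Lemma~\ref{LD} show that $H\notin\cD$. Five submatrices in two rows require two elements of $\cJ(H)$ with a common row pair. Thus $\Gamma$ is $K_2+K_2$ or $K_2+K_3$.

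In the latter case $H$ would be equivalent to some $C(a,c)$ with $a^3\ne1$ and $a^4\ne1$. Comparing the quotients with those in the proof of Lemma~\ref{LC}, and using $C(a,c)^T=C(a,\bar c)$, we would get $z^2=(ac)^{\pm2}$ and $z^2=(a\bar c)^{\pm2}$. These force $a^4=1$ or $c^4=1$. Since $\Re(a+c)=-1$, the second condition implies the first, a contradiction. Therefore $N(H)=17$.
\end{proof}

\end{document}
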